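# Advective collisions at finite Kubo number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small particles carried by an incompressible flow collide at a steady-state rate below the Saffman–Turner estimate, which counts some pairs more than once. Andersson, Gustavsson, Mehlig and Wilkinson determined this rate in the limit of vanishing Kubo number. We obtain three results at finite Kubo number, in two and three dimensions. For every stationary incompressible flow, turbulence included, the Saffman–Turner expression evaluated on the Lyapunov exponents is a sharp lower bound. For an isotropic flow with a diffusing strain axis we find the rate exactly at every Kubo number. For the Gaussian flow of Andersson *et al.* we find the leading correction, which is linear in the Kubo number and proportional to $\zeta(1/2)$.

**1. *Introduction.*** Cloud droplets and colloidal particles grow by colliding with one another [1]. When their inertia and Brownian motion are negligible, it is the velocity gradient $\mathbf A$ of the fluid that brings them together. Saffman and Turner [2] identified the collision rate with the inward flux $R_0$ through the contact sphere. In a fluctuating flow a particle can cross this sphere repeatedly, and only its first crossing is a collision.

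Andersson *et al.* [3,4] showed that $R_0$ therefore describes a transient, and is only an upper bound for the steady-state rate $R_{\rm a}$ in an incompressible flow. They also determined $R_{\rm a}$ when the Kubo number ${\rm Ku}=u_0\tau/\eta$ tends to zero. Here $u_0$, $\tau$ and $\eta$ are the typical speed, correlation time and correlation length of the flow. For particles of radius $a$ and number density $n_0$ in $d$ dimensions, their result is
$$R_*=d^2\mathcal D\,n_0V .\tag{1}$$
Here $V$ is the volume of a ball of radius $2a$, and $\mathcal D=\tau\langle A_{11}^2\rangle$ if correlations decay as $e^{-|t|/\tau}$. Thus $R_*=16\pi\mathcal Dn_0a^2$ for $d=2$ and $96\pi\mathcal Dn_0a^3$ for $d=3$. The latter expression was also found by Brunk, Koch and Lion [5].

Turbulence has ${\rm Ku}=O(1)$. In that regime repeated collisions have been studied by simulation [6–8], while recent analytical work still uses the diffusion limit [9]. We know of no earlier general lower bound for $R_{\rm a}$, no exact solution for a fluctuating isotropic flow at finite Ku, and no calculation of the correction to (1).

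**2. *Summary.*** We supply all three, for $d=2$ and $d=3$.

* For any stationary incompressible flow, $R_{\rm a}$ is at least the Saffman–Turner rate of the steady strain whose eigenvalues are the Lyapunov exponents, Eq. (8). This bound is sharp and assumes nothing about isotropy, Gaussianity or Ku.
* For a strain whose axis diffuses, Eq. (17) gives $R_{\rm a}$ exactly at every Kubo number. It interpolates between $R_*$ and $R_0$.
* For the Gaussian flow of [3], $R_{\rm a}=R_*[1+d\,\zeta(\tfrac12)\sqrt{\mathcal D\tau}+o({\rm Ku})]$, Eq. (24), where $\zeta$ is the Riemann zeta function.

We do not treat compressible flows, and we have no closed formula for the Gaussian flow at arbitrary Ku.

**3. *A formula for the steady-state rate.*** We use the small-particle model of [2,3]. The particles start out uniformly distributed, independently of the flow, and do not interact before contact. The separation from a test particle obeys $\dot{\mathbf X}=\mathbf A(t)\mathbf X$. We assume only that $\mathbf A(t)$ is stationary and traceless, with $\langle\|\mathbf A\|\rangle<\infty$.

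Write $\mathbf X(t)=\mathbf M(t)\mathbf X(0)$, and let $\mathcal B$ be the ball $|\mathbf X|\le2a$. The particles that have touched the test particle by time $t$ are those that start in
$$\Omega(t)=\bigcup_{0\le t'\le t}\mathbf M(t')^{-1}\mathcal B .$$
Let $\hat{\mathbf n}$ be a uniformly distributed unit vector, and put
$$W(t)=-d\ln|\mathbf M(t)\hat{\mathbf n}|,\qquad \overline W(t)=\max_{0\le t'\le t}W(t').$$
Brackets average over the flow and over $\hat{\mathbf n}$. We write $\langle G;E\rangle$ for the average of $G$ times the indicator of an event $E$, and $x_\pm=\max(\pm x,0)$. In the direction $\hat{\mathbf n}$ the set $\Omega(t)$ extends to the distance $2ae^{\overline W/d}$. The mean number of collisions is therefore
$$N(t)=n_0\big(\langle|\Omega(t)|\rangle-V\big)=n_0V\big(\langle e^{\overline W(t)}\rangle-1\big).\tag{2}$$
In extreme-value theory the growth rate of such an average is called a generalised Pickands constant, and identities like (3) below are standard there [10].

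The map $\hat{\mathbf n}\mapsto\hat{\mathbf n}(t)=\mathbf M\hat{\mathbf n}/|\mathbf M\hat{\mathbf n}|$ has Jacobian $e^{W(t)}$. Let $G$ be a functional of the histories of the flow and of $\hat{\mathbf n}(\cdot)$, and $G_t$ the same functional with the time origin moved to $t$. By stationarity,
$$\langle e^{W(t)}G_t\rangle=\langle G\rangle .\tag{3}$$

Now let $T=\inf\{t>0:W(t)>0\}$ be the time at which a particle leaving the contact sphere re-enters it. The function $m(t')=\max_{[t',t]}W$ is non-increasing. Almost everywhere its derivative is $\dot W$ where $m=W$, and zero elsewhere. Hence
$$e^{\overline W(t)}-e^{W(t)}=\int_0^t dt'\,e^{W(t')}\,\dot W_-(t')\,1_{\{m(t')=W(t')\}} .$$
The condition $m(t')=W(t')$ means $T_{t'}\ge t-t'$. Averaging with (3) gives $\dot N(t)=n_0V\langle\dot W_-(0);T\ge t\rangle$. This rate decreases monotonically to
$$R_{\rm a}=n_0V\langle\dot W_-(0);T=\infty\rangle .\tag{4}$$
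Its initial value is the Saffman–Turner rate $R_0=\langle\Phi(\mathbf A)\rangle$, where
$$\Phi(\mathbf A)=\tfrac12\,d\,n_0V\int d\hat{\mathbf n}\,|\hat{\mathbf n}\cdot\mathbf A\hat{\mathbf n}|\tag{5}$$
and $\int d\hat{\mathbf n}=1$. If $\mathbf A$ is constant and symmetric, $|e^{t\mathbf A}\hat{\mathbf n}|^2$ is convex in $t$. No particle returns, and $N(t)=t\,\Phi(\mathbf A)$ exactly.

**4. *Lower bound for arbitrary Kubo number.*** Fix a realisation and a time $t$. We replace $\Omega(t)$ by the region swept out in a steady strain, keeping control of the volume.

Take the coordinate axes along the right singular vectors of $\mathbf M(t)$. Gram–Schmidt orthogonalisation gives $\mathbf M(t')=\mathbf Q(t')e^{\boldsymbol\rho(t')}\mathbf U(t')$. Here $\mathbf Q$ is orthogonal, $\boldsymbol\rho$ is diagonal and traceless, and $\mathbf U$ is upper triangular with unit diagonal. The path $\boldsymbol\rho(t')$ is continuous. It starts at zero and ends at the logarithms of the singular values of $\mathbf M(t)$. The set $\Omega(t)$ is the union of the ellipsoids
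$$\sum_i e^{2\rho_i(t')}\Big(x_i+\sum_{j>i}U_{ij}(t')x_j\Big)^2\le4a^2 .$$

We first apply Steiner symmetrisation. A line parallel to the $x_1$ axis meets each ellipsoid in an interval. Centring all these intervals at $x_1=0$ makes them nested, so the length of their union cannot increase. This operation sets every $U_{1j}$ to zero. Now $x_2$ appears only in the second term, and for $d=3$ the same operation removes $U_{23}$. Thus $|\Omega(t)|$ is at least the volume of the union of the aligned ellipsoids $e^{-\boldsymbol\rho(t')}\mathcal B$.

Next we straighten the path. In each orthant put $|x_i|=e^{z+\omega_i}$ with $\sum_i\omega_i=0$. The volume element is a constant times $e^{d\cdot z}\,dz\,d\boldsymbol\omega$. At fixed $z$, the section of $e^{-\boldsymbol\rho}\mathcal B$ is the translate by $-\boldsymbol\rho$ of
$$C_z=\Big\{\boldsymbol\omega:\ \sum_ie^{2\omega_i}\le4a^2e^{-2z}\Big\}.$$
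This is a compact convex subset of a line ($d=2$) or a plane ($d=3$). For any such set $C$ and any continuous curve $\Gamma$ from $0$ to $\mathbf c$,
$$|C+\Gamma|\ \ge\ |C+[0,\mathbf c]|-|C| .\tag{6}$$

To prove (6), we may take $C$ non-empty and $\mathbf c\ne0$. On a line the right-hand side is $|\mathbf c|$, and the inequality is immediate. In the plane, choose a segment $S\subset C$ joining the two support lines of $C$ parallel to $\mathbf c$. The right-hand side of (6) is the area of the parallelogram $S+[0,\mathbf c]$. Slide $S$ along $\Gamma$. By continuity, it comes to lie on every line parallel to $S$ that meets the parallelogram. Each such line therefore meets $C+\Gamma$ in a length of at least $|S|$, which proves (6).

Apply (6) with $\mathbf c=-\boldsymbol\rho(t)$, integrate over $z$, and sum over orthants. The right-hand side becomes the new volume swept out in unit time by the steady strain $\boldsymbol\rho(t)$. By the last remark of Section 3,
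$$n_0|\Omega(t)|\ \ge\ \Phi\big(\boldsymbol\rho(t)\big).\tag{7}$$
By Oseledets' theorem [11], $\boldsymbol\rho(t)/t$ converges almost surely to $\boldsymbol\Lambda={\rm diag}(\lambda_1,\dots,\lambda_d)$, the matrix of Lyapunov exponents. Since $\Phi$ is continuous and homogeneous of degree one, (2), (7) and Fatou's lemma give the first inequality in
$$\boxed{\ \langle\Phi(\boldsymbol\Lambda)\rangle\ \le\ R_{\rm a}\ \le\ \langle\Phi(\mathbf A)\rangle\ }\tag{8}$$
The second is the bound of [3]. For an ergodic flow $\boldsymbol\Lambda$ is not random. A steady strain attains equality, so the lower bound is the best possible for every Lyapunov spectrum.

For an ergodic flow, let $h=\max_i|\lambda_i|$, which for $d\le3$ is the sum of the positive exponents. The function $\Phi$ is convex, even and rotation invariant. For $d=3$, averaging $\boldsymbol\Lambda$ over rotations about the axis with $|\lambda_i|=h$ therefore gives $\Phi(\boldsymbol\Lambda)\ge h\,\Phi({\rm diag}(1,-\frac12,-\frac12))$. Evaluating (5),
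$$R_{\rm a}\ge8\,n_0a^2h\quad(d=2),\qquad R_{\rm a}\ge\frac{32\pi}{3\sqrt3}\,n_0a^3h\quad(d=3).\tag{9}$$

As ${\rm Ku}\to0$ in an isotropic flow, $\lambda_1=-\lambda_d=d\mathcal D$ [12]. Then $\Phi(\boldsymbol\Lambda)$ equals $R_*/\pi$ for $d=2$ and $2R_*/3\pi$ for $d=3$. So the lower bound keeps the correct order in Ku, whereas $R_0/R_{\rm a}$ diverges. For turbulence, published simulations give roughly $h\approx0.15/\tau_{\rm K}$, with $\tau_{\rm K}$ the Kolmogorov time [13]. With this value, (9) reads $R_{\rm a}\gtrsim0.36\,n_0(2a)^3/\tau_{\rm K}$. The coefficient in Saffman and Turner's estimate is $1.29$.

**5. *A flow with a diffusing strain axis.*** Consider
$$\mathbf A(t)=\gamma\,\big[\hat{\mathbf p}(t)\hat{\mathbf p}(t)^{\rm T}-\mathbf 1/d\big],\tag{10}$$
where $\hat{\mathbf p}$ is a stationary Brownian motion on the unit sphere with generator $\Delta/(2d\tau)$. This flow is isotropic, and its correlations decay exactly as $e^{-|t|/\tau}$. Its Kubo number is measured by $K=d|\gamma|\tau$. Replacing $\mathbf A(t')$ by $-\mathbf A(t-t')$ maps $\Omega(t)$ to $\mathbf M(t)\Omega(t)$, which has the same volume. Hence $R_{\rm a}$ is even in $\gamma$, and we take $\gamma>0$. In this section and the next, the unit of time is $d\tau$, so that $\gamma=K$.

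The alignment $y=(\hat{\mathbf n}(t)\cdot\hat{\mathbf p}(t))^2$ is a diffusion on $[0,1]$. The strain gives it a drift $2Ky(1-y)$, and the Laplacian acts on it as $4y(1-y)\partial_y^2+2(1-dy)\partial_y$. Also $\dot W=K(1-dy)$. Thus $e^{sW-qt}f(y)$ has no drift if
$$2y(1-y)(f''+Kf')+(1-dy)(f'+sKf)=qf .\tag{11}$$
For $q=0$ there are the solutions $f=1$ at $s=0$ and $f=e^{-Ky}$ at $s=1$. Initially $y$ has the probability density $\mu(y)\propto y^{-1/2}(1-y)^{(d-3)/2}$. We put $P=2y(1-y)\mu$, so that $P'=(1-dy)\mu$.

The model is solvable because $\dot W$ changes sign at just one point, $y_*=1/d$. This allows a reduction to a scalar Wiener–Hopf problem, a known device for such diffusions [14,15]. Define the local time
$$L(t)=2y_*(1-y_*)\int_0^t\delta\big(y(t')-y_*\big)\,dt'$$
and its inverse $t(l)$. If $y(0)=y_*$, the strong Markov property makes $Z(l)=W(t(l))$ a Lévy process.

Let $f_0$ and $f_1$ be the solutions of (11) that are analytic and equal to one at $y=0$ and $y=1$ respectively. Take $q>0$ and $0\le{\rm Re}\,s\le1$. Since $e^{W-Ky}$ is a martingale and $\dot W$ is bounded, $\sup_t|e^{sW-qt}|$ is integrable. This justifies optional stopping below. In particular $f_i(y_*)\neq0$, for otherwise stopping at $y_*$ would give $f_i\equiv0$.

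Let $F$ equal $f_0/f_0(y_*)$ to the left of $y_*$ and $f_1/f_1(y_*)$ to the right. At $y_*$ its derivative drops by
$$Y_q(s)=\big(f_0'/f_0-f_1'/f_1\big)\big|_{y=y_*}.$$
By the Itô–Tanaka formula, $e^{sW-qt+Y_qL}F(y)$ has no drift. Stopping at $t(l)$ gives
$$\langle e^{sZ(l)-qt(l)}\rangle_*=e^{-lY_q(s)},\tag{12}$$
where the star means $y(0)=y_*$. So $Y_q$ is concave on $[0,1]$. It is positive at $s=0$, and also at $s=1$ because $e^{W-Ky}$ is a positive martingale. On the line ${\rm Re}\,s=\frac12$ we have ${\rm Re}\,Y_q(s)\ge Y_q(\frac12)>0$. Like any Lévy exponent, $Y_q$ grows at most quadratically along this line.

Now kill the process at an independent exponential time $e_q$ of rate $q$. Equation (12) describes the killed Lévy process. Spitzer's identity [16] states that
$$\ln\langle e^{\sup Z}\rangle_*=\int_0^\infty\frac{dl}{l}\,\big\langle(e^{Z(l)}-1)_+\big\rangle_* ,$$
where paths killed before $l$ contribute zero on the right. Introduce the average
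$$\mathcal C[g]=\frac1{2\pi}\int_{-\infty}^\infty\frac{g(\frac12+ik)}{k^2+\frac14}\,dk .$$
Then $\mathcal C[e^{sx}]=\min(1,e^x)$, so $(e^x-1)_+=e^x-\mathcal C[e^{sx}]$. Using (12) and Frullani's integral, which the bounds on $Y_q$ allow us to exchange with $\mathcal C$, we find
$$\langle e^{\sup Z}\rangle_*=\frac{\exp\mathcal C[\ln|Y_q|]}{Y_q(1)} .\tag{13}$$

It remains to return to the initial distribution $\mu$. Let $t_*$ be the first visit to $y_*$, and put $c_q=\langle e^{W(t_*)-qt_*}\rangle$. The maximum of $W$ on $[0,e_q]$ is attained at $0$, at $e_q$, or at a visit to $y_*$. Since $\langle e^{W(e_q)}\rangle=1$,
$$0\le\langle e^{\overline W(e_q)}\rangle-c_q\langle e^{\sup Z}\rangle_*\le2 .$$
The average of $\int_0^\infty e^{W-qt}dL$ equals $c_q/Y_q(1)$ by (12), and equals $P(y_*)/q$ by (3). Hence
$$q\langle e^{\overline W(e_q)}\rangle=P(y_*)\exp\mathcal C[\ln|Y_q|]+O(q).$$
By (2), the left-hand side tends to $R_{\rm a}/n_0V$ as $q\to0$.

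In Section 6 we show directly from (11) that $Y\equiv Y_0$ is finite for $0\le{\rm Re}\,s\le1$, and that $Y'(0)>0$. Being concave and zero at $s=0,1$, it is positive in between. Letting $l\to0$ in (12) shows that $|Y_q(s)-Y(s)|\le Y_q(\frac12)-Y(\frac12)$ for ${\rm Re}\,s=\frac12$. Thus $\ln|Y_q|$ converges uniformly on this line, and
$$R_{\rm a}=n_0V\,P(y_*)\exp\mathcal C[\ln|Y|].\tag{14}$$

**6. *Exact result for the collision rate.*** We evaluate (14) by factorising $Y$ over its zeros and poles, as is done for meromorphic Lévy exponents [17]. For $q=0$, Eq. (11) reads
$$(Pe^{Ky}f')'+sKP'e^{Ky}f=0 .\tag{15}$$
Write $Y=w/(f_0f_1)$, where $w=f_0'f_1-f_0f_1'$ and all functions are evaluated at $y_*$.

Integrating (15) twice from $y=0$ gives a Volterra equation for $f_0$. On $[0,y_*]$, $P$ is of order $y^{1/2}$ and $P'=O(y^{-1/2})$. The $j$th iterate is therefore bounded by $({\rm const}\cdot|sK|\,y)^j/(j!)^2$. The same argument applies to $f_1$, with $P$ of order $(1-y)^{(d-1)/2}$. So $f_0$, $f_1$ and $w$ are entire functions of $s$ of order at most $\frac12$. By Hadamard's theorem, they are products of linear factors.

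To locate their zeros, multiply (15) by $\bar f$ and integrate:
$$\int Pe^{Ky}|f'|^2\,dy=sK\int P'e^{Ky}|f|^2\,dy .$$
The range is $[0,y_*]$ at a zero of $f_0$, $[y_*,1]$ at a zero of $f_1$, and $[0,1]$ at a zero of $w$. We draw three conclusions.

* The zeros of $f_1$ are real and negative, since $P'<0$ for $y>y_*$.
* The zeros of $f_0$ are real and exceed one. This follows by applying the identity to $e^{Ky}f$, which solves (15) with $(s,K)$ replaced by $(1-s,-K)$.
* The zeros of $w$ are real. The non-zero ones are simple, because Green's identity makes $dw/ds$ a non-zero multiple of the integral on the right.

Solving (15) to first order in $s$ gives
$$P(y_*)e^{Ky_*}\frac{dw}{ds}\Big|_{s=0}=-K\int_0^1P'e^{Ky}dy=K^2\int_0^1Pe^{Ky}dy>0 .\tag{16}$$
This establishes the properties of $Y$ used in Section 5. In particular, $w$ has no zeros in $(0,1)$.

For real $c$, Poisson's formula gives $\mathcal C[\ln|s-c|]=\ln\max(c,1-c)$. Therefore the factor $s$, and each factor $1-s/c$ with $c\ge1$, contributes nothing to $\mathcal C[\ln|\cdot|]$. A factor with $c<0$ contributes $\ln(1+1/|c|)$, its logarithm at $s=1$. We may sum term by term, since the terms are bounded below by the summable numbers $\ln|1-1/2c|$. It follows that
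$$\mathcal C[\ln|f_0|]=0,\qquad \mathcal C[\ln|f_1|]=\ln f_1\big|_{s=1}=K(1-y_*),$$
$$\mathcal C[\ln|w|]=\ln\frac{dw}{ds}\Big|_{s=0}+\sum_j\ln\Big(1+\frac1{|s_j|}\Big).$$
Here $s_1,s_2,\dots$ are the negative zeros of $w$. They are the negative values of $s$ for which (15), a confluent Heun equation, has a solution analytic at both ends of $[0,1]$.

Insert these results and (16) into (14):
$$R_{\rm a}=n_0VK^2\int_0^1Pe^{-K(1-y)}dy\ \prod_j\Big(1+\frac1{|s_j|}\Big).$$
In the present units $d^2\mathcal D=K^2\int_0^1P\,dy$, and $P$ is proportional to a beta density. We obtain, for every $K$ and in any units,
$$\boxed{\ R_{\rm a}=R_*\ {}_1F_1\!\Big(\frac{d+1}2;\frac{d+4}2;-K\Big)\prod_{j\ge1}\Big(1+\frac1{|s_j|}\Big)\ }\tag{17}$$
For $d=2$ the hypergeometric factor is $(4/K)\,e^{-K/2}I_1(K/2)$.

Both known limits are recovered. For $K\le1$, the growth bound on $w$ as a function of $\nu=sK$ is uniform in $K$. By (16), $w/[\nu(K-\nu)]$ is bounded away from zero at $\nu=0$. Jensen's formula then gives $\sum_j1/|s_j|=O(K)$, so $R_{\rm a}=R_*[1+O(K)]$.

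For large $K$, note that $y$ has the stationary density $\propto\mu e^{Ky}$, whose mean $\bar y$ tends to one. A typical separation grows at the rate $\gamma(\bar y-1/d)\le\lambda_1$. Equations (8) and (9) give
$$\frac{d\bar y-1}{d-1}\le\frac{R_{\rm a}}{R_0}\le1,$$
so $R_{\rm a}/R_0\to1$. This also shows that the constants in (9) cannot be improved for isotropic ergodic flows.

The solution extends to intermittent flows with vorticity. Multiply both the strain (10) and the diffusion rate of $\hat{\mathbf p}$ by a process $\alpha(t)\ge0$ of unit mean. Add to $\mathbf A$ an antisymmetric part that rotates $\hat{\mathbf p}$ with the fluid. Let these two processes be jointly stationary and independent of the noise. The rotation drops out of $y$ and $W$, and $\alpha$ only replaces $t$ by $\int_0^t\alpha\,dt'$. Since $0\le N(t)-R_{\rm a}t\le\epsilon t+{\rm const}$ for every $\epsilon>0$, the steady-state rate is unchanged. For $d=2$ this family contains every isotropic one-time distribution of $\mathbf A$ with $\langle\|\mathbf A\|\rangle<\infty$.

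**7. *Gaussian flows at small Kubo number.*** We now turn to the flow used in [3,4]. The velocity field is Gaussian with zero mean, incompressible, homogeneous and isotropic. Its covariance is a smooth function of space times $e^{-|t|/\tau}$. We let ${\rm Ku}\to0$ with the shape of this function fixed, and use the small parameter $\theta=d\sqrt{\mathcal D\tau}\propto{\rm Ku}$.

In units $\tau=\eta=1$, write $\mathbf u=\theta\tilde{\mathbf u}$. Then $\dot W=\theta\xi$, where $\xi=-d\,\hat{\mathbf n}\cdot(\nabla\tilde{\mathbf u})\hat{\mathbf n}$ is initially a standard normal variable. Let $J(t)$ denote $\tilde{\mathbf u}$ and its spatial derivatives at the test particle. By incompressibility $J(t)$ is stationary, with the Gaussian distribution that holds at a fixed point [18]. It obeys
$$dJ=(-J+\theta\,\tilde{\mathbf u}\cdot\nabla J)\,dt+\sqrt2\,dB,$$
where $B$ is a Brownian motion with the covariance of $J$.

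By a polynomial we mean one in $\hat{\mathbf n}$ and finitely many components of $J$. On polynomials the generator is $\mathcal L_0+\theta\mathcal L_1$. Here $\mathcal L_0$ is the Ornstein–Uhlenbeck operator in $J$, and $\mathcal L_1$ describes advection and the rotation of $\hat{\mathbf n}$.

The equation for $J$, stationarity and the Burkholder inequality bound all moments of $\max|J|$ over a unit time interval. Consequently, for every polynomial $F$, every $p\ge1$ and every $\delta>0$,
$$\Big\|\max_{[0,t]}|F|\Big\|_p\le{\rm const}\cdot t^\delta\qquad(t\ge1),\tag{18}$$
uniformly for $\theta\le1$. Call an event *negligible* if its probability vanishes faster than every power of $\theta$.

We use perturbed test functions [19]. Put $\mathcal M=\mathcal L_1+\xi$. Differentiating (3) at $t=0$ gives $\langle\mathcal MF\rangle=0$. If $F$ is rotation invariant, the average of $\mathcal MF$ over $J$ is independent of $\hat{\mathbf n}$, so it vanishes too. Expanding in Hermite polynomials, we can then solve
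$$\mathcal L_0\psi_{j+1}=-\mathcal M\psi_j,\qquad\psi_0=1,\quad\psi_1=\xi .$$
Each $\psi_j$ is a rotation-invariant polynomial with parity $(-1)^j$ in $J$. With $\psi=\sum_{j=0}^5\theta^j\psi_j$, the process $e^W\psi$ has drift $\theta^6e^W\mathcal M\psi_5$.

We first show that, outside a negligible event,
$$W(t)\le-\theta^2t/2\qquad\text{for all }t\ge t_0\equiv\theta^{-3}.\tag{19}$$
The polynomial $g=\mathcal L_1\xi$ has mean $-1$, because $\langle\mathcal M\xi\rangle=0$. Solve $\mathcal L_0\chi=-1-g$. Then $W+\theta\xi+\theta^2\chi$ has drift $-\theta^2+\theta^3\mathcal L_1\chi$.

By the maximal ergodic theorem, $\sup_tt^{-1}\int_0^t|\mathcal L_1\chi|\,dt'$ has bounded moments. It exceeds $1/(4\theta)$ only on a negligible event. The martingale and endpoint terms have a maximum on $[t,2t]$ whose $p$-norm is $O(\theta t^{1/2})$. They exceed $\theta^2t/4$ with probability $O((\theta^2t)^{-p/2})$. Summing over $t=2^jt_0$ proves (19).

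Let $v=\xi_-(0)$ be the initial outward speed, and let $E=\{T>t_0\}$. By (4) and (19), $R_{\rm a}=n_0V\theta\langle v;E\rangle$ up to terms smaller than any power of $\theta$. Stop $e^W\psi$ at $\min(T,t_0)$, before which $e^W\le1$. The drift contributes $O(\theta^6t_0)$, and (19) disposes of the term at $t_0$. For $k=1,2$ we obtain
$$\langle v^k\psi(0)\rangle=\langle v^k\psi(T);T\le t_0\rangle+O(\theta^3).\tag{20}$$

For $k=1$ the right-hand side can be evaluated by time reversal. By (3), $n_0V\theta\langle vG\rangle$ is the mean rate at which particles leave the contact sphere, weighted by $G$. In a stationary flow, excursions of duration at most $t_0$ occur at the same mean rate whether they are counted at their start or at their end. The reversed flow $-\mathbf u(\mathbf x,-t)$ has the same distribution as $\mathbf u$. Reversal exchanges the two ends of an excursion and changes the sign of $J$. Therefore
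$$\langle v\,\psi(T);T\le t_0\rangle=\langle v\,\psi^*(0);T\le t_0\rangle,\qquad \psi^*(J,\hat{\mathbf n})=\psi(-J,\hat{\mathbf n}).$$
On $v>0$ we have $\psi^*(0)=1+\theta v+O(\theta^2)$ and $\psi^*(0)-\psi(0)=2\theta v+O(\theta^3)$, with polynomial remainders. Since $\langle v^2\rangle=\frac12$, Eq. (20) gives $\langle v\psi^*(0);E\rangle=\theta+O(\theta^3)$. We show in Section 8 that ${\rm Prob}(E)\to0$. Hence
$$\langle v;E\rangle=\theta-\theta\langle v^2;E\rangle+o(\theta^2).\tag{21}$$
For $k=2$, expanding $\psi$ in (20) and using (18) gives
$$\langle v^2;E\rangle=\theta\,\big\langle v^2\,[\,v+\xi(T)1_{\{T\le t_0\}}]\big\rangle+o(\theta).\tag{22}$$

**8. *The correction to the diffusion limit.*** Only the limit of the average in (22) is needed. By isotropy,
$$d\xi=(-\xi+\theta g)\,dt+\sqrt2\,d\beta,$$
with $\beta$ a standard Brownian motion. Let $\xi^0$ solve this equation without the term $\theta g$, with the same noise and initial value. Put $I(t)=\int_0^t\xi^0dt'$, and let $T^0$ be the first time at which $I$ becomes positive. The distribution of these variables does not depend on $\theta$. By (18), outside a negligible event,
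$$|\xi-\xi^0|\le\theta^{3/4},\qquad|W/\theta-I|\le\theta^{3/4}t\qquad(0\le t\le t_0).$$

Since $I=\sqrt2\beta+\xi^0(0)-\xi^0(t)$, the reflection principle and (18) give ${\rm Prob}(\max_{[0,t]}I\le1)=O(t^{-1/3})$. So $T^0$ is finite. For $1\le t\le t_0$, the event $T>t$ forces $I\le1$ on $[0,t^{1/4}]$, outside a negligible event. Hence
$${\rm Prob}(T>t)\le{\rm const}\cdot t^{-1/12}.$$
In particular ${\rm Prob}(E)\to0$. Splitting the range of $T$ into dyadic intervals and using (18), we also find that all moments of $\xi(T)1_{\{T\le t_0\}}$ are bounded uniformly in $\theta$.

Almost surely $I$ has no zero at which $\xi^0$ also vanishes. This is known for integrated Brownian motion [20], and carries over by Girsanov's theorem. On $v>0$ it follows that $\xi(T)1_{\{T\le t_0\}}$ converges in distribution to $\xi^0(T^0)$, jointly with $v$. The average in (22) therefore tends to $\langle v^2[v+\xi^0(T^0)]\rangle$.

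This number is determined by the Milne problem for the Klein–Kramers equation,
$$v\,\partial_xH+\partial_v^2H-v\,\partial_vH=0\quad(x>0),\qquad H(0,v)=0\quad(v<0).\tag{23}$$
Equation (23) has a unique solution for which $H-x-v$ stays bounded as $x\to\infty$ [21]. Marshall and Watson [22] showed that $H-x-v\to-\zeta(\frac12)=1.4603\ldots$.

The function $H-x-v$ solves the same differential equation with boundary value $|v|$. It is thus the mean speed at which an Ornstein–Uhlenbeck particle, started at distance $x$ with outward velocity $v$, reaches the wall. With $\varphi$ the standard normal density, the required average is $\int v^2H(0,v)\varphi\,dv$.

Integration by parts in (23) gives
$$\partial_x\!\int vH\varphi\,dv=0,\qquad\partial_x\!\int v^2H\varphi\,dv=\int vH\varphi\,dv .$$
Comparing with the behaviour at large $x$, we find $\int v^2H\varphi\,dv=x-\zeta(\frac12)$ for all $x\ge0$. So $\langle v^2;E\rangle=-\zeta(\frac12)\theta+o(\theta)$. Substituting in (21) and restoring units,
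$$\boxed{\ R_{\rm a}=R_*\Big[1+d\,\zeta(\tfrac12)\sqrt{\mathcal D\tau}+o({\rm Ku})\Big]\ }\tag{24}$$

To this order, (1) holds with the contact distance reduced by the fraction $1.46\sqrt{\mathcal D\tau}$. Such shifts of an absorbing boundary are familiar in one-dimensional problems with coloured noise [23].

For the Gaussian spatial correlation function of [3,4], $\mathcal D=u_0^2\tau/(d\eta^2)$. The bracket in (24) is then $1-2.07\,{\rm Ku}$ in two dimensions and $1-2.53\,{\rm Ku}$ in three. At ${\rm Ku}=0.04$, a value used in the two-dimensional simulations of [3], the correction term already amounts to eight per cent.
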